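\documentclass[11pt,envcountsame]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}
\newcommand{\inv}{^{-1}}
\title{Wielandt's bound fails asymptotically for primitive sets of doubly stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\spnewtheorem{Thm}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{Lemma}[Thm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{Conjecture}[Thm]{Conjecture}{\bfseries}{\itshape}
\spnewtheorem{Rmk}[Thm]{Remark}{\itshape}{\rmfamily}
\spnewtheorem{Prop}[Thm]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{Claim}{Claim}{\itshape}{\rmfamily}
\spnewtheorem{Cor}[Thm]{Corollary}{\bfseries}{\itshape}
\begin{document}
\maketitle

\begin{abstract}
We construct primitive sets of symmetric doubly stochastic $n\times n$
matrices whose shortest positive product has length $(5/4+o(1))n^2$. Hence
Wielandt's bound does not extend, even asymptotically, to sets of matrices
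without zero rows or columns. We also raise the lower bound on reset
thresholds of automata with full transition monoid from $n(n-1)/2$ to
$5n^2/8-O(n)$.
\end{abstract}

\section{Introduction}
Let $\Sigma$ be a finite set of non-negative $n\times n$ matrices. It is
\emph{primitive} if some product of its members, with repetitions allowed,
has only positive entries. The least number of factors in such a product is
the \emph{exponent} $\exp(\Sigma)$. When $\Sigma$ consists of one matrix,
Wielandt's theorem~\cite{wielandt} gives the sharp bound $(n-1)^2+1$. For
arbitrary sets the exponent can be exponential in $n$~\cite{GGJ}. The
classical theory is much closer to that of \emph{NZ-sets}, whose members have
no zero rows and no zero columns~\cite{PV}. The central question about them
is the following.

\begin{Conjecture}[Blondel, Jungers and Olshevsky~\cite{BJO}]\label{bjo}
There is a constant $K$ such that every primitive NZ-set of $n\times n$
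matrices has exponent at most $Kn^2$.
\end{Conjecture}

The published upper bounds are cubic, cf.~\cite{voynov,BJO,GGJ}. It is shown
in~\cite{BJO} that the exponent of a primitive NZ-set is at most
$2f(n)+n-1$, where $f(n)$ is the maximum length of a shortest reset word of
an $n$-state synchronizing automaton. Thus the \v{C}ern\'y conjecture
$f(n)=(n-1)^2$~\cite{cerny} would give $K=2$. For doubly stochastic matrices,
Gerencs\'er, Gusev and Jungers~\cite{GGJ} obtained the unconditional bound
$2n^2-5n+5$ from Kari's theorem on Eulerian automata~\cite{kari}.

The factor $2$ in these bounds comes from building a product with a positive
column and then, separately, a product with a positive row. For a single
matrix the two tasks are carried out at the same time, and so one may ask
whether the factor is only an artifact of the proofs. Wielandt's bound cannot
hold literally, since the pair
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
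$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has exponent $3$.
But we know of no example in the literature that excludes an upper bound of
the form $(1+o(1))n^2$.

We show here that there is no such bound, even for symmetric doubly
stochastic matrices. For our sets, producing one positive row takes
$(5/8+o(1))n^2$ factors, and producing a positive matrix takes asymptotically
twice as many. Consequently $K\geq 5/4$, and the optimal leading coefficient
for doubly stochastic sets lies between $5/4$ and $2$. We do not determine
this coefficient, and we do not settle Conjecture~\ref{bjo}.

The construction also applies to automata whose transition monoid consists of
all maps on the state set. Gonze, Gusev, Gerencs\'er, Jungers and
Volkov~\cite{GGGJV} found such automata with shortest reset word of length
$n(n-1)/2$, and proved the upper bound $2n^2-6n+5$; see also~\cite{zhu}.
Their example, like Rystsov's automaton with a sink~\cite{rystsov}, moves
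states along a line by adjacent transpositions. We borrow this device, but
move pairs of states that can be broken up only at the far end of the line.
This gives shortest reset words of length at least $(n-2)(5n-16)/8$ for even
$n\geq 6$.

\section{Proof of the main result}
Throughout this section, $r\geq 3$ is an integer and $n=2r$. Rows and columns
are indexed by $Q=\{1,\ldots,r\}\times\{0,1\}$. The set
$B_i=\{(i,0),(i,1)\}$ is called the $i^{th}$ \emph{block}. Let $\Sigma_n$
consist of the following $r+1$ matrices; see Figure~\ref{ladder}.
\begin{itemize}
\item For $1\leq i\leq r-1$, the permutation matrix $s_i$ exchanges $(i,0)$
with $(i+1,0)$ and $(i,1)$ with $(i+1,1)$.
\item The permutation matrix $t$ exchanges $(r-1,0)$ with $(r,0)$.
\item The matrix $c$ has the entry $1/2$ in each of the four positions of
$B_1\times B_1$ and agrees with the identity matrix elsewhere.
\end{itemize}
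All of them are symmetric and doubly stochastic.

\begin{figure}[hbpt]
\centering
\begin{tikzpicture}[x=1.6cm,y=1cm]
\foreach \X in {1,...,6}{
  \fill (\X,0) circle (2pt);
  \fill (\X,1) circle (2pt);
  \node at (\X,-0.45) {$B_{\X}$};}
\foreach \X/\Y in {1/2,2/3,3/4,4/5,5/6}{
  \draw (\X,0) -- node[above] {$s_{\X}$} (\Y,0);
  \draw (\X,1) -- node[below] {$s_{\X}$} (\Y,1);}
\draw[very thick] (1,0) -- node[left] {$c$} (1,1);
\draw[dashed] (5,1) to[bend left=45] node[above] {$t$} (6,1);
\end{tikzpicture}
\caption{The set $\Sigma_{12}$. The states $(i,0)$ form the upper row, and
loops are omitted.}
\label{ladder}
\end{figure}

We use the same symbol for a word $w\in\Sigma_n^*$ and for its product, and
write $|w|$ for its length. By symmetry of the letters, the transpose $w^T$
is the product of the reversed word. For $S\subseteq Q$, put
\[Sw=\{q\in Q\mid w_{p,q}>0\ \text{for some}\ p\in S\}.\]
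Then $(Su)v=S(uv)$, and $S\subseteq S'$ implies $Sw\subseteq S'w$. We have
$Sc=S\cup B_1$ if $S$ meets $B_1$, and $Sc=S$ otherwise. Therefore
\begin{equation}\label{slow}
|Sa|\leq |S|+1\qquad\text{for all}\ a\in\Sigma_n.
\end{equation}

A block is \emph{empty}, \emph{mixed} or \emph{full} for $S$ according as it
contains $0$, $1$ or $2$ elements of $S$. Let $e(S)$ be the number of empty
blocks, and let $J(S)$ be the number of pairs $i<j$ with $B_i$ empty and
$B_j$ full. Put $h(i)=\max\{r-1-i,0\}$ and define
\[\Phi(S)=(r-2)(n-|S|)-\sum_{B_i\ \text{mixed}}h(i)+\binom{e(S)+1}{2}-J(S).\]
Note that $\Phi(Q)=0$. The first two terms account for carrying mixed blocks
from $t$ to $c$. The last two account for carrying full blocks back past the
empty ones. The first lemma says that one letter cannot do both jobs.

\begin{Lemma}\label{potential}
If $S\subseteq Q$ and $a\in\Sigma_n$, then $\Phi(Sa)\geq\Phi(S)-1$.
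\end{Lemma}
\begin{proof}
The value $\Phi(S)$ depends only on the sequence $(x_1,\ldots,x_r)$, where
$x_i=|S\cap B_i|$.

Let $a=c$. If $B_1$ is not mixed, then $Sc=S$. If it is mixed, then it
becomes full. The first term of $\Phi$ drops by $r-2$, while the sum loses
the summand $h(1)=r-2$. The empty blocks do not change. Neither does $J$,
since no block precedes $B_1$. Hence $\Phi(Sc)=\Phi(S)$.

Let $a=s_i$. Then $x_i$ and $x_{i+1}$ are exchanged, so $|S|$ and $e(S)$ are
preserved. We may assume that $x_i\neq x_{i+1}$. If one of the two blocks is
mixed, then the relative order of the empty and full blocks is preserved. So
$J$ is unchanged, and the sum changes by $|h(i)-h(i+1)|\leq 1$. Otherwise one
block is empty and the other is full. Then the sum is unchanged and $J$
changes by $1$.

Finally, let $a=t$ and assume that $St\neq S$. One of $x_{r-1},x_r$ increases
by $1$ and the other decreases by $1$. If $x_{r-1}+x_r$ is odd, then the two
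numbers are exchanged, and the previous case applies. Otherwise their sum is
$2$. Then one of the sets $S$ and $St$, call it $S'$, has a sequence ending
in $(1,1)$. The other one, $S''$, has a sequence ending in $(2,0)$ or
$(0,2)$. The first two terms of $\Phi$ agree on $S'$ and $S''$, because
$h(r-1)=h(r)=0$. Write $e=e(S')$. Then $e(S'')=e+1$, so the binomial
coefficient is larger by $e+1$ for $S''$. The additional full block of $S''$
is preceded by $e$ empty blocks in the case $(2,0)$, and by $e+1$ in the case
$(0,2)$. The additional empty block is followed by no other full block. Thus
$J(S'')-J(S')$ is $e$ or $e+1$, and $\Phi(S'')-\Phi(S')$ is $1$ or $0$.
\end{proof}

It will be essential that the resulting bound holds for every small initial
set, however its elements are spread over $Q$.

\begin{Prop}\label{spread}
Suppose that $Sw=Q$ and $|S|\leq k$. Then
\[|w|\geq \tfrac{5}{2}r^2-(3k+4)r.\]
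If $|S|=1$, then $|w|\geq (r-1)(5r-8)/2$.
\end{Prop}
\begin{proof}
Lemma~\ref{potential} and $\Phi(Q)=0$ give $|w|\geq\Phi(S)$. Let $m\leq k$ be
the number of non-empty blocks. The first term of $\Phi(S)$ is at least
$(r-2)(2r-k)\geq 2r^2-(k+4)r$. A mixed block contributes at most $r$ to the
sum and a full block contributes at most $r$ to $J(S)$, so these two terms
together subtract at most $kr$. Also,
\[\binom{e(S)+1}{2}\geq\frac{(r-m)^2}{2}\geq\frac{r^2}{2}-kr.\]
Adding up gives the first inequality. If $|S|=1$, then $e(S)=r-1$ and
$J(S)=0$, and there is just one mixed block. Hence
\[\Phi(S)\geq (r-2)(2r-1)-(r-2)+\frac{r(r-1)}{2}=\frac{(r-1)(5r-8)}{2},\]
which is the second inequality.
\end{proof}

The next proposition shows that the leading term $5r^2/2$ is exact.

\begin{Prop}\label{onerow}
There is a word $w$ of length $1+(r-1)(5r-2)/2$ with $\{(1,0)\}w=Q$.
\end{Prop}
\begin{proof}
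Put $S_j=B_1\cup\cdots\cup B_j$, so that $\{(1,0)\}c=S_1$. For
$1\leq j\leq r-1$, let
\[w_j=(s_js_{j+1}\cdots s_{r-2})\,t\,(s_{r-2}\cdots s_2s_1c)\,
(s_{r-1}\cdots s_2s_1c),\]
where the first factor is empty if $j=r-1$. Apply $w_j$ to $S_j$. The first
factor carries the last full block to position $r-1$. Since $B_r$ is empty,
$t$ then makes both $B_{r-1}$ and $B_r$ mixed. Each of the two remaining
factors carries one mixed block to position $1$, shifting the blocks it
passes by one place, and fills it. Thus $S_jw_j=S_{j+1}$. As $|w_j|=3r-1-j$,
the word $w=cw_1\cdots w_{r-1}$ has the stated length and takes $\{(1,0)\}$
to $S_r=Q$.
\end{proof}

To pass from rows to columns, we need a standard covering estimate,
cf.~\cite{lovasz}.

\begin{Lemma}\label{cover}
Suppose that every row of a non-negative $n\times n$ matrix has at least
$k\geq 1$ positive entries. Then there is a set $Z$ of at most $(n/k)\ln n+1$
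columns such that every row has a positive entry in a column of $Z$.
\end{Lemma}
\begin{proof}
Choose $m=\lfloor (n/k)\ln n\rfloor+1$ columns independently and uniformly at
random. A given row vanishes in all of them with probability at most
$(1-k/n)^m\leq e^{-mk/n}<1/n$. So for some choice no row does.
\end{proof}

We are ready for the main theorem.

\begin{Thm}\label{main}
For every even $n\geq 6$, the set $\Sigma_n$ of symmetric doubly stochastic
matrices is primitive, and
\[\tfrac{5}{4}n^2-3n\sqrt{n\ln n}-7n\leq\exp(\Sigma_n)\leq\tfrac{5}{4}n^2.\]
\end{Thm}
\begin{proof}
The word $w$ of Proposition~\ref{onerow} has a positive row, so $w^Tw$ is
positive. Its length is $5r^2-7r+4\leq 5n^2/4$. This gives primitivity and
the upper bound.

For the lower bound, let $w$ be any word whose product is positive. Put
$\lambda=\sqrt{n\ln n}$ and $k=\lceil\lambda\rceil$, so that $2\leq k\leq n$.
Write $w=uv$, where $u$ is the shortest prefix of $w$ all of whose rows have
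at least $k$ positive entries. Such a prefix exists because $k\leq n$, and it
is non-empty because $k\geq 2$. We bound the two factors separately.

\begin{Claim}\label{suffix}
We have $|v|\geq \frac{5}{2}r^2-(3\lambda+7)r$.
\end{Claim}
\begin{proof}[of claim]
Write $u=u'a$ with $a\in\Sigma_n$. By the choice of $u$, some $q\in Q$
satisfies $|\{q\}u'|\leq k-1$. By \eqref{slow}, the set $S=\{q\}u$ has at
most $k\leq\lambda+1$ elements. Since $w$ is positive, $Sv=\{q\}w=Q$. Now
apply Proposition~\ref{spread}.
\end{proof}

The prefix is handled by reading it backwards.

\begin{Claim}\label{prefix}
We have $|u|\geq \frac{5}{2}r^2-(3\lambda+7)r$.
\end{Claim}
\begin{proof}[of claim]
Lemma~\ref{cover}, applied to $u$, gives a set $Z\subseteq Q$ with
$|Z|\leq (n/k)\ln n+1\leq\lambda+1$ such that for each $p\in Q$ there is
$z\in Z$ with $u_{p,z}>0$. In other words, $Zu^T=Q$. Since $u^T$ is the
product of a word of length $|u|$ over $\Sigma_n$, the claim follows from
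Proposition~\ref{spread}.
\end{proof}

Adding Claims~\ref{suffix} and~\ref{prefix} and using $n=2r$, we get
\[|w|\geq 5r^2-(3\lambda+7)n=\tfrac{5}{4}n^2-3n\sqrt{n\ln n}-7n,\]
which finishes the proof.
\end{proof}

For NZ-sets, the parity of $n$ plays no role.

\begin{Cor}
As $n\to\infty$, the largest exponent of a primitive NZ-set of $n\times n$
matrices is at least $(5/4-o(1))n^2$. In particular, any constant $K$ as in
Conjecture~\ref{bjo} satisfies $K\geq 5/4$.
\end{Cor}
\begin{proof}
For even $n$ this is Theorem~\ref{main}. For odd $n$, let $E$ be the
$n\times(n-1)$ matrix obtained from the identity matrix by repeating its last
row. The matrices $EaE^T$ with $a\in\Sigma_{n-1}$ form an NZ-set. As $E^TE$
is diagonal with positive diagonal entries, the product
$(Ea_1E^T)\cdots(Ea_mE^T)$ has the same zero pattern as $Ea_1\cdots a_mE^T$.
It is therefore positive exactly when $a_1\cdots a_m$ is, and the new set has
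exponent $\exp(\Sigma_{n-1})$.
\end{proof}

We turn to automata. Recall that a \emph{reset word} of a deterministic
automaton is a word sending all states to one state. We write $Sa\inv$ for
the preimage of a set $S$ under a letter $a$.

\begin{Cor}
For every even $n\geq 6$, there is an $n$-state automaton with full
transition monoid whose reset words all have length at least
$(n-2)(5n-16)/8$. One of its letters is an idempotent of rank $n-1$ and the
others are involutions.
\end{Cor}
\begin{proof}
Let $\mathscr A$ have state set $Q$ and letters $s_1,\ldots,s_{r-1},t,f,g$.
Here $f$ is the transposition of the two states of $B_1$, while $g$ sends
$(1,0)$ to $(1,1)$ and fixes all other states.

The letters $s_i$ and $f$ generate the group of all permutations of $Q$ that
map blocks to blocks. This group is transitive on the pairs of states forming
a block, and also on the pairs of states from different blocks. Hence every
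transposition is conjugate under it to $f$ or to $t$, and the permutation
letters generate the symmetric group. It is well known that the symmetric
group and any map of rank $n-1$ generate all maps on $Q$.

If $a$ is $t$ or one of the $s_i$, then $Sa\inv=Sa$. If $a$ is $f$ or $g$,
then $Sa\inv\subseteq Sc$. Now let $w$ send all states to $q$, so that the
preimage of $\{q\}$ under $w$ is $Q$. Reverse $w$ and replace each $f$ and
$g$ by $c$. The resulting word $w'\in\Sigma_n^*$ satisfies $\{q\}w'=Q$, by
monotonicity. Proposition~\ref{spread} gives
$|w|=|w'|\geq (r-1)(5r-8)/2=(n-2)(5n-16)/8$.
\end{proof}

\begin{Rmk}
The set $\Sigma_n$ has $n/2+1$ members, and Lemma~\ref{potential} depends on
each of them moving very few states. We do not know whether a leading
coefficient greater than $1$ can be reached with a bounded number of
matrices.
\end{Rmk}

\end{document}
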